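\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Realization of Connecting Manifolds]{Hopf Invariants, Links and the
Realization of Connecting Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornea expressed the class of the connecting manifold of two consecutive critical
points as a Hopf invariant. We prove an unstable converse: if the indexes satisfy
$2\leq q<p$ and the dimension is at least $2p-q+1$, every representative of this
invariant is a connecting manifold of $f+x^{2}-y^{2}$. Neither the bound nor the
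stabilization can be dropped. Below the bound, a certain link replaces the Hopf
invariant as the obstruction to removing the flow lines.
\end{abstract}

\maketitle

\section{Introduction.}

Let $f$ be a Morse-Smale function on a compact, connected, riemannian $n$-manifold
$M$, and let $P$, $Q$ be consecutive critical points of indexes $p>q$. The flow
lines going from $P$ to $Q$ form a closed manifold $Z(P,Q)$, the connecting
manifold. It is a framed submanifold of the unstable sphere $S^{p-1}$ of $P$ and,
each of its points being a path, it maps to the loop space $\Omega M$.

\

We ask which manifolds occur in this way when the metric varies and, in particular,
when the flow lines can be removed altogether.

\

Necessary conditions are well understood. Franks \cite{Franks} identified the
framed cobordism class of $Z(P,Q)$ with the relative attaching map
$\delta_{f}(P,Q)$. The main theorem of Cornea's paper \cite{CorneaII} takes the map
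to $\Omega M$ into account and identifies the additional term, after one
suspension, with a Hopf invariant $H(P,Q)$. In \cite{CorneaIV} he removed the
suspension: the whole Thom-Pontryagin class of $Z(P,Q)$ is a relative Hopf invariant
$$\HH(P,Q)\in\pi_{p-1}(S^{q}\wedge\Omega M^{+})$$
that projects to $\delta_{f}(P,Q)$ and to $H(P,Q)$. Non-consecutive critical points
have since been treated homologically in \cite{BaCo} and stably, following
\cite{CJS}, in \cite{Bonciocat}.

The sufficient conditions that we know of in terms of such classes are stable.
The theory of Hatcher and Quinn \cite{HQ} (see also \cite{KW}), applied inside a
level set, realizes bordisms of $Z(P,Q)$ over the loop space of that level set,
provided that $q$ and $n-p$ both exceed $p-q+1$. Recently, Courte and Shende
\cite[\S 5.3]{CS} have used a stable obstruction to disjoin ascending and
descending spheres of generating functions after sufficiently many stabilizations.

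\

Our main result adds to Cornea's theorem a converse at the unstable level. Put
$\hat f=f+x^{2}-y^{2}$ on $M\times\R^{2}$. For the product metric, $\hat f$ has the
same connecting manifold as $f$. We show in Theorem \ref{real} that, {\em if
$q\geq 2$ and $n\geq 2p-q+1$, every framed submanifold of $S^{p-1}$ with a map to
$\Omega M$ that represents $\HH(P,Q)$ is the connecting manifold of $\hat f$ for
some metric}. The difference $p-q$ may be arbitrarily large with respect to $q$ and
the fundamental group of $M$ is arbitrary. The inequality on $n$ can always be
achieved by adding positive squares, which do not affect $\HH(P,Q)$.

The proof rests on a link. Take the unstable sphere of $P$ at a level {\em lower}
than the stable sphere of $Q$. The two spheres are then disjoint, they form a link
$L(P,Q)\subset M$ whose isotopy class does not depend on the metric, and the Hopf
invariants of $f$ and of $-f$ are its two linking classes. This link remains
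effective when the inequality on $n$ fails. By Theorem \ref{link}, {\em if
$2\leq q<p\leq n-2$ and $f$ has no other critical points, the flow lines of $\hat f$
from $P$ to $Q$ can be removed if and only if $L(P,Q)$ is trivial}.

\

There are two applications. First, when the critical points above $P$ have index at
least $p$, and enough positive squares are present, $s\geq 1$ negative squares allow
the removal of the flow lines exactly when $\Sigma^{s-1}\HH(P,Q)=0$. It follows that
the main result would be false with $f$ in place of $\hat f$. Second, we construct
functions for which the Hopf invariants of both $f$ and $-f$ vanish while $P$ and
$Q$ are connected for every metric. Some of them have $n=2p-q$, so our bound cannot
be lowered in general.

\

Section two fixes the conventions and states the results borrowed from embedding
theory. The two theorems are proved in section three, and the applications occupy
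section four.

\section{Recalls and conventions.}

\subsection{Elements of Morse theory.}
We need a class of functions that is closed under the addition of quadratic forms.
From now on $M^{n}$ is a connected manifold without boundary and $f$ is a Morse
function with finitely many critical points. A Morse-Smale metric is fixed for which
the flow of $-\nabla f$ is complete and $|\nabla f|$ is bounded away from zero
outside a compact set. A metric is {\em admissible} if it agrees with this one
outside a compact set. Closed manifolds fit in this setting, and so do compact
cobordisms after cylindrical ends are attached. So does
$$f_{r,s}=f+|x|^{2}-|y|^{2}:M\times\R^{r}\times\R^{s}\longrightarrow\R$$
with the product metric. We write $\hat f=f_{1,1}$ and keep the names of the
critical points.

Let $P$, $Q$ have indexes $p>q\geq 1$. As in \cite{CorneaII}, we assume that they
are the only critical points in $f^{-1}[f(Q),f(P)]$. We normalize $f(Q)=-2$,
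$f(P)=2$. For $|a|<2$ the sets $W^{u}(P)\cap\{f\geq a\}$ and
$W^{s}(Q)\cap\{f\leq a\}$ are closed disks of dimensions $p$ and $n-q$. For $a=0$
their boundaries are the spheres $S^{u}(P)=S^{p-1}$ and $S^{s}(Q)$ in $V=f^{-1}(0)$.
When these are transverse, their intersection $Z(P,Q)$ is framed in $S^{p-1}$ by a
trivialization of the normal bundle of $W^{s}(Q)$. Let $\Omega\simeq\Omega M$ be the
space of (Moore) paths from $P$ to $Q$. The flow lines define
$l(P,Q):Z(P,Q)\to\Omega$. We say that $P$ and $Q$ {\em can be separated} for $f$ if
$Z(P,Q)$ is empty for some admissible metric.

\begin{lem}\label{metric}
A change of admissible metric moves each of the disks above by an isotopy that keeps
its boundary in the level $a$. Conversely, given an isotopy of $S^{u}(P)$ and an
isotopy of $S^{s}(Q)$ in $V$, there is an admissible metric whose two spheres are
the final ones, and whose flow lines follow the tracks of these isotopies.
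\end{lem}

\begin{proof}
Admissible metrics form a convex set, and stable and unstable manifolds depend
smoothly on parameters. The converse is the argument of \cite[Lemma 4.7]{Milnor}.
Extend the first isotopy to a compactly supported isotopy $\phi_{\lambda}$ of $V$,
stationary near $\lambda=0,1$. Identify $f^{-1}[0,1]$ with $V\times[0,1]$ by the flow
and transport $\nabla f$ by $(z,a)\mapsto(\phi_{1-a}(z),a)$. After rescaling, we get a
field along which $f$ increases and which equals $\nabla f$ outside a compact subset
of $f^{-1}(0,1)$. It is therefore the gradient of $f$ for an admissible metric.
Treat the second isotopy in the same way in $f^{-1}[-1,0]$.
\end{proof}

\subsection{Hopf invariants.}
By a {\em pair} $(Z,l)$ we mean a closed, normally framed submanifold
$Z\subset S^{p-1}$ of codimension $q$ together with a map $l:Z\to\Omega$. Pairs are
considered up to framed isotopy of $Z$ and homotopy of $l$. The Thom-Pontryagin
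construction gives a class $T(Z,l)\in\pi_{p-1}(S^{q}\wedge\Omega^{+})$, where
$S^{q}\wedge\Omega^{+}=(D^{q}\times\Omega)/(S^{q-1}\times\Omega)$. A map into this
space that is transverse to $0\times\Omega$ represents the class of the pair cut out
by $0\times\Omega$.

Let $\PP$ be the space of paths in $M$ starting at $P$ and, for $X\subset M$, let
$E(X)$ consist of those ending in $X$. Put $M''=\{f\leq 0\}$ and
$M'=\{f\leq -2-\epsilon\}$ with $\epsilon$ small. Then $M''$ retracts by deformation
onto $M'\cup e^{q}$. The path fibration is trivial over the cell, so
$E(M'')/E(M')\simeq S^{q}\wedge\Omega^{+}$. The rays of the cell of $P$ lift its
attaching map to $E(M'')$.

\

{\em The Hopf invariant $\HH(P,Q)$ is the class of the composition
$$S^{p-1}\longrightarrow E(M'')\longrightarrow E(M'')/E(M')\simeq
S^{q}\wedge\Omega^{+}.$$}

This description comes from \cite[\S 2.1.2]{BaCoS}. Equivalently
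\cite[\S 1.3]{CorneaIV}, one composes the attaching map with the coaction
$M''\to S^{q}\vee M$ and lifts the result to the homotopy fibre
$\PP\cup(S^{q}\times\Omega)\simeq S^{q}\wedge\Omega^{+}$ of $S^{q}\vee M\to M$. For
$M$ simply connected, the projections of $\HH(P,Q)$ on $S^{q}$ and on
$S^{q}\wedge\Omega M$ are, up to sign conventions, the classes $\delta_{f}(P,Q)$ and
$H(P,Q)$ of \cite{CorneaII}. The next statement is Theorem 1 of \cite{CorneaIV}. We
recall the argument outlined in \cite{BaCoS}, which does not use simple connectivity.

\begin{prop}\label{cornea}
For each admissible metric making $S^{u}(P)$ and $S^{s}(Q)$ transverse,
$T(Z(P,Q),l(P,Q))=\HH(P,Q)$.
\end{prop}

\begin{proof}
Use the retraction that follows the flow until it reaches the union of $M'$ and a
handle around $Q$, and then collapses the handle on its core. It is transverse to
the center $Q$ of $e^{q}$. The preimage of $Q$ is the stable disk, with its framing,
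and this disk is contracted inside itself. Hence the composition defining $\HH(P,Q)$
is transverse to $0\times\Omega$ and cuts out $(Z(P,Q),l(P,Q))$.
\end{proof}

Applied to the product metric, this shows that the Hopf invariant of $f_{r,s}$ is
$\Sigma^{s}\HH(P,Q)$.

\subsection{Disjunction, concordance and engulfing.}
Isotopies relative to the boundary will be taken stationary near the boundary, as
the uniqueness of collars allows. A link of two spheres is {\em trivial} if its
components bound disjoint embedded disks. We use three known results.

\

(D) {\em Let $X^{a}$, $Y^{b}$ be compact, neat submanifolds of $N^{m}$, $m\geq 4$,
with disjoint boundaries, and assume $2a+b+3\leq 2m$. If the inclusion of $X$ is
homotopic rel $\partial X$ to a map missing $Y$, then it is isotopic rel $\partial X$
to an embedding missing $Y$.}

This goes back to \cite[Theorem 1.1]{HQ}. It follows from \cite[Theorem E]{GK}, by
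which the square comparing embeddings and maps of $X$ into $N-Y$ and into $N$ is
$(2m-2a-b-3)$-cartesian.

\

(C) {\em A link in $M=M\times 0$ whose components have codimension at least three
and bound disjoint neat disks in $M\times[0,\infty)$ is trivial.}

Indeed, by pulling a finger of each disk up through a high level, one obtains a
concordance to a trivial link. By Hudson's theorem \cite{Hudson}, a smooth concordance
of codimension at least three is straightened by an ambient isotopy fixed on one end.
Apply it to one component, and then to the other in the complement of the first.

\

(E) {\em Let $X$ be a manifold without boundary of dimension at least six and let
$U\subset X$ be an open set whose inclusion is a homotopy equivalence. Let $K$ be a
properly embedded submanifold, with components of codimension at least three, such
that $K-U$ is compact. Then $K$ lies in the image of a smooth embedding $U\to X$ that
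equals the inclusion outside a compact subset of $X$.}

For a smooth triangulation of $(X,K)$, Stallings' engulfing theorem
\cite{Stallings}, \cite[\S 4.2]{Rushing} gives a compactly supported PL isotopy
$h_{\lambda}$ of $X$ with $K\subset h_{1}(U)$. Pulling back the smooth structure by
$h_{\lambda}$ gives a concordance of smoothings of $U$, constant outside the support.
By \cite[Essay I, Theorem 4.1]{KS}, $h_{1}:U\to h_{1}(U)$ can then be replaced by a
diffeomorphism that is the identity outside a neighborhood of the support.

\section{Morse-theoretic realization of the Hopf invariants.}

In this section $2\leq q<p\leq n-2$. Consider the disks and spheres
$$D_{A}=W^{u}(P)\cap\{f\geq -1\},\quad D_{B}=W^{s}(Q)\cap\{f\leq 1\},\quad
A=\partial D_{A},\quad B=\partial D_{B}.$$
As $A$ and $B$ lie in different levels they form a link
$$L(P,Q)=A\sqcup B\subset M.$$
By Lemma \ref{metric} its isotopy class does not depend on the admissible metric.
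The flow identifies $A$ with $S^{p-1}$ and $A\cap D_{B}$ with $Z(P,Q)$.

The unstable sphere $S^{p}$ of $P$ for $\hat f$ has $S^{p-1}$ as its equator. We view
a pair $(Z,l)$ inside $S^{p}$ by adding $\partial/\partial y$ to its framing.

\begin{theo}\label{real}
Assume $q\geq 2$ and $n\geq 2p-q+1$. Every connecting pair $(Z(P,Q),l(P,Q))$ of $f$
represents $\HH(P,Q)$. Conversely, every pair $(Z,l)$ with $T(Z,l)=\HH(P,Q)$ is the
transversely cut out connecting pair of $\hat f=f+x^{2}-y^{2}$ for some admissible
metric on $M\times\R^{2}$.
\end{theo}

\begin{proof}
The first assertion is Proposition \ref{cornea}. The converse takes four steps. The
first three use only the inequalities $2\leq q<p\leq n-2$.

\subsubsection*{The zero level of $\hat f$.}
This level is $\hat V=\{(m,x,y):f(m)=y^{2}-x^{2}\}$. For $0\leq\lambda\leq 1$ put
$$\hat A_{\lambda}=\{(m,\lambda,y)\in\hat V:m\in W^{u}(P)\},\qquad
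\hat B_{\lambda}=\{(m,x,\lambda)\in\hat V:m\in W^{s}(Q)\}.$$
These are compact regular levels of $f-y^{2}$ on $W^{u}(P)\times\R$ and of $f+x^{2}$
on $W^{s}(Q)\times\R$. They form isotopies starting at the unstable sphere
$\hat A_{0}$ and the stable sphere $\hat B_{0}$ of $\hat f$.

Let $u=x+y$. The equation of $\hat V$ reads $f(m)=u(y-x)$, so $(m,u)$ identifies
$\hat V\cap\{u\neq 0\}$ with $M\times(\R-0)$. With $t=u-1$ we obtain
$$N=\hat V\cap\{t\geq 0\}=M\times[0,\infty).$$
We have $t=y$ on $\hat A_{1}$ and $t=x$ on $\hat B_{1}$. Thus $N$ cuts out of these
spheres the hemispheres
\begin{align*}
\Delta_{A}&=\{(m,t)\in N:m\in D_{A},\ t^{2}=1+f(m)\},\\
\Delta_{B}&=\{(m,t)\in N:m\in D_{B},\ t^{2}=1-f(m)\}.
\end{align*}
They are neat disks contained in $\{t<2\}$, and their boundary is $L(P,Q)$. The two
lower hemispheres lie in $\{x=1,y\leq 0\}$ and in $\{y=1,x\leq 0\}$, hence they are
disjoint.

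Let $i:D^{p}\to N$ parametrize $\Delta_{A}$ and fix $\ast\in\partial D^{p}$. A map
$\psi:D^{p}\to N$ that equals $i$ on the boundary and is transverse to $\Delta_{B}$
determines a framed manifold $Z_{\psi}=\psi^{-1}(\Delta_{B})$ and a map
$l_{\psi}:Z_{\psi}\to\Omega$. The path $l_{\psi}(z)$ goes from $P$ to $i(\ast)$ in
$D_{A}$, follows the projection to $M$ of $\psi([\ast,z])$, and goes on to $Q$ in
$D_{B}$. The homotopy class of $l_{\psi}$ is unchanged by homotopies of $\psi$ rel
$\partial D^{p}\cup Z_{\psi}$.

{\em If $\psi$ is an embedding isotopic to $i$ rel boundary, then
$(Z_{\psi},l_{\psi})$ is a connecting pair of $\hat f$.} To see this, apply Lemma
\ref{metric} to the isotopy $\hat B_{\lambda}$ and to the isotopy $\hat A_{\lambda}$
followed by the one from $i$ to $\psi$. The final spheres meet along $Z_{\psi}$.
Projected to $M$, the flow line through $z$ is homotopic to a path in $D_{A}$,
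followed by the track of $z$ under the isotopy from $i$ to $\psi$, followed by a path
in $D_{B}$. As $\ast$ does not move, the track of the segment $[\ast,z]$ deforms this
path to $l_{\psi}(z)$, continuously in $z$.

\subsubsection*{The Hopf invariant as a linking class.}
A map $S^{p-1}\to E(M-B)$ amounts to a map
$$G:(D^{p},S^{p-1},0)\longrightarrow(M,M-B,P).$$
If $G|_{S^{p-1}}$ is transverse to $D_{B}$, it cuts out a pair $(Z_{G},l_{G})$; the
path $l_{G}(z)$ is the image of the ray through $z$, continued to $Q$ in $D_{B}$. Since
$D_{B}-B$ is closed in $M-B$, homotopies give cobordisms. The space $E(M-B)$ is simply
connected because $B$ has codimension $q+1\geq 3$. We obtain a map
$$\tau:\pi_{p-1}(E(M-B))\longrightarrow\pi_{p-1}(S^{q}\wedge\Omega^{+}),\qquad
\tau[G]=T(Z_{G},l_{G}),$$
and $\tau[D_{A}]=\HH(P,Q)$ by Proposition \ref{cornea}. We claim that {\em $\tau$ is
bijective and every pair is of the form $(Z_{G},l_{G})$}.

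Let $C$ be a closed ball neighborhood of $D_{B}$ that misses $P$, let
$M_{0}=M-\Int C$ and fix $b\in\partial C$. Let $j:S^{q}\to C-B$ be a meridian of $B$
based at $b$ that meets $D_{B}$ once, transversely and compatibly with the framing. By
Alexander duality, $\partial C\vee S^{q}\to C-B$ is a homology equivalence of simply
connected spaces. Therefore $M_{0}\vee S^{q}\to M-B$ is a homotopy equivalence.

Denote by $\PP_{0}$ the space of paths in $M_{0}$ starting at $P$ and by $\Omega_{0}$
the subspace of those ending at $b$. The homotopy fibre of the retraction
$M_{0}\vee S^{q}\to M_{0}$ is
$$F=\PP_{0}\cup_{\Omega_{0}}(S^{q}\times\Omega_{0}).$$
Let $\iota:F\to E(M-B)$ be the inclusion on $\PP_{0}$ and send $(w,\omega)$ to $\omega$
followed by the segment from $b$ to $j(w)$ in $C$. This is the map of homotopy fibres
induced by the equivalence above and by the $(n-1)$-connected inclusion
$M_{0}\subset M$. Hence $\iota$ is $(n-2)$-connected, as is the map
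$\Omega_{0}\to\Omega$. By construction $\tau\circ\iota_{\ast}$ is induced by
$$F\stackrel{\simeq}{\longrightarrow}F/\PP_{0}=S^{q}\wedge\Omega_{0}^{+}
\longrightarrow S^{q}\wedge\Omega^{+}.$$
As $p-1<n-2$, both $\iota_{\ast}$ and $\tau\circ\iota_{\ast}$ are bijective on
$\pi_{p-1}$, and so is $\tau$.

Given a pair $(Z,l)$, we may assume that $l$ takes values in $\Omega_{0}$ because
$\dim Z<n-2$. Map a framed tube $Z\times D^{q}$ to $F$ by $(z,w)\mapsto([w],l(z))$. The
boundary of the tube goes into the contractible space $\PP_{0}$, so the map extends
over the rest of $S^{p-1}$ with values in $\PP_{0}$. Composing with $\iota$ gives a map
$G$ that cuts out $(Z,l)$. This proves the claim. Notice that this $G$ sends all of $Z$
to a single point of $\Int D_{B}$.

\subsubsection*{Realization by a map.}
Assume now $T(Z,l)=\HH(P,Q)$. By the claim there is a homotopy of maps of triples
$G_{\lambda}$ from the projection $G_{0}:D^{p}\to D_{A}$ of $i$ to the map $G_{1}$ just
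constructed. By compactness there is $\eta\in(0,1)$ such that no $G_{\lambda}(S^{p-1})$
meets $D_{B}\cap\{f\geq 1-\eta^{2}\}$. Write the $p$-disk as the union of a boundary
collar $S^{p-1}\times[0,2]$ and an inner disk. Define $\Phi:D^{p}\to N$ to be
$(G_{1},2)$ on the inner disk and
$$\Phi(z,t)=(G_{\min(t/\eta,1)}(z),t)$$
on the collar. The homotopy $G_{\lambda}$ shows that $\Phi\simeq i$ rel boundary. The map
$\Phi$ can meet $\Delta_{B}$ only where $\eta<t<2$. There it equals $G_{1}\times id$ and
$\Delta_{B}$ is a graph over $\Int D_{B}$. Hence $\Phi$ is transverse to $\Delta_{B}$ and
$Z_{\Phi}=Z\times\{t_{0}\}$ for some $t_{0}$, with the given framing completed by
$\partial/\partial t$. The centers $G_{\lambda}(0)$ remain at $P$, so the same homotopy
gives $l_{\Phi}\simeq l$. Thus $(Z_{\Phi},l_{\Phi})=(Z,l)$.

\subsubsection*{Realization by an isotopy.}
Let $d=p-q-1=\dim Z$. The hypothesis on $n$ says that $n-p\geq d+2$. Then
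$\dim\Delta_{B}=n-q\geq 2d+3$, so $\Phi|_{Z}$ is homotopic to an embedding in
$\Int\Delta_{B}$. Choose framed tubes $U=Z\times D^{q+1}\subset\Int D^{p}$ and
$\Delta_{B}\times D^{q+1}\subset N$. After a homotopy that does not change the pair, and
after shrinking the tubes, we may assume that $\Phi|_{Z}$ is an embedding and that
$\Phi(z,w)=(\Phi(z),w)$ on $U$.

Restrict to $U$ a homotopy from $i$ to $\Phi$. This restriction can be deformed, rel
its ends, to an isotopy. On $Z$ this follows from general position, as $2d+2\leq n+1$.
The normal $(q+1)$-frames given at the two ends then extend over $Z\times[0,1]$, because
the Stiefel manifold of $(q+1)$-frames in $\R^{n+1-d}$ is $(n-p)$-connected and
$n-p>d$. Finally, an embedding of $U$ is determined up to isotopy by its restriction
to $Z$ and this frame. By isotopy extension, $i$ is isotopic rel boundary to an
embedding $i'$ equal to $\Phi$ on $U$. The homotopy $i'\simeq i\simeq\Phi$ restricts on
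$U$ to a contractible loop of maps. We may therefore replace it by a homotopy $h$ rel
$U\cup\partial D^{p}$.

Neither $i'$ nor $\Phi$ sends a point of $D^{p}-Z$ into $\Phi(Z)$. As $(p+1)+d<n+1$, we
may assume by general position that $h((D^{p}-\Int U)\times[0,1])$ misses $\Phi(Z)$.
It then misses $R=\nu\times D'$, where $\nu$ is a thin tube around $\Phi(Z)$ in
$\Delta_{B}$ and $D'\subset D^{q+1}$ is a small concentric disk. Put
$$N'=N-\Int R,\qquad X=D^{p}-(Z\times\Int D'),\qquad Y=\Delta_{B}-\Int\nu,$$
and round the corners of $N'$. Now $i'(X)$ and $Y$ are neat submanifolds of $N'$ with
disjoint boundaries, and $h$ is a homotopy in $N'$, rel $\partial X$, from $i'|_{X}$ to a
map missing $Y$. The condition in (D) reads
$$2p+(n-q)+3\leq 2(n+1),$$
which is our hypothesis. So $i'|_{X}$ can be isotoped off $Y$ in $N'$, rel boundary.
Gluing back $Z\times D'$ we get an embedding $\psi$, isotopic to $i$ rel boundary, with
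$Z_{\psi}=Z$ as framed manifolds. It is homotopic to $\Phi$ rel $\partial D^{p}\cup Z$,
so $l_{\psi}\simeq l$. The first step concludes the proof.
\end{proof}

\begin{rem}
a. For arbitrary $n$, apply the theorem to $f_{r-1,0}$, which has the same Hopf
invariant as $f$. All the representatives of $\HH(P,Q)$ are thus realized by $f_{r,1}$
as soon as $r\geq\max(1,2p-q+2-n)$.

b. Letting $s$ grow as well, we turn the bordism formula of \cite{CorneaII} into an
equivalence. A stably framed closed manifold over $\Omega M$ is a connecting manifold
of some $f_{r,s}$ if and only if its bordism class is the stable image of $\HH(P,Q)$.
This stable consequence is also within reach of the methods of \cite{HQ}.
\end{rem}

We now give up the inequality $n\geq 2p-q+1$ and concentrate on the empty pair.

\begin{theo}\label{link}
Assume $2\leq q<p\leq n-2$.
\begin{itemize}
\item[(i)] If $L(P,Q)$ is trivial, the Hopf invariants of $f$ and of $-f$ vanish.
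Conversely, if $n\geq 2p-q+1$ and $\HH(P,Q)=0$, then $L(P,Q)$ is trivial.
\item[(ii)] If $L(P,Q)$ is trivial, $P$ and $Q$ can be separated for $\hat f$.
\item[(iii)] If $P$ and $Q$ can be separated for $\hat f$ and are the only critical
points of $f$, then $L(P,Q)$ is trivial.
\end{itemize}
\end{theo}

\begin{proof}
We keep the notations of the previous proof.

\subsubsection*{Consequences of triviality.}
Suppose the link trivial. Shrink $A$ along a disk disjoint from $B$, and then move it
off $D_{B}$. This gives a compactly supported isotopy $\phi_{\lambda}$ of $M-B$ with
$\phi_{1}(A)\cap D_{B}=\emptyset$. Hence $\HH(P,Q)=\tau[D_{A}]=0$. The function $-f$ has
the same link, so its Hopf invariant vanishes too.

Choose $\eta>0$ such that no $\phi_{\lambda}(A)$ meets $D_{B}\cap\{f\geq 1-\eta^{2}\}$.
Stretch $\Delta_{A}$ upwards, rel boundary, until its part in $\{t\leq 2\}$ is
$A\times[0,2]$. Then apply the isotopy $(m,t)\mapsto(\phi_{\lambda\rho(t)}(m),t)$, where
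$\rho$ increases from $0$ near $t=0$ to $1$ for $t\geq\eta$. The resulting disk misses
$\Delta_{B}$, and (ii) follows from the first step of the previous proof.

If $n\geq 2p-q+1$ and $\HH(P,Q)=0$, that proof applied to $Z=\emptyset$ produces
disjoint neat disks in $N$ bounded by $L(P,Q)$. By (C) this completes (i).

\subsubsection*{The homotopy type of $\hat V$.}
From now on $P$ and $Q$ are the only critical points. Along $u=0$ we have $f(m)=0$,
which is a regular value. Thus $\hat V_{\pm}=\hat V\cap\{\pm u\geq 0\}$ are manifolds
with common boundary $V\times\R$. Each has as interior the product of $M$ and an open
half-line, so each projects to $M$ by a homotopy equivalence.

The hemispheres $\hat A_{0}\cap\hat V_{-}$ and $\hat B_{0}\cap\hat V_{-}$ project
homeomorphically onto the disks $W^{u}(P)\cap\{f\geq 0\}$ and $W^{s}(Q)\cap\{f\leq 0\}$.
By Morse theory, $M$ retracts by deformation onto the union of $V$ and these two disks.
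Therefore $\hat V$ is obtained up to homotopy by attaching the two hemispheres to
$\hat V_{+}\simeq M$. Their dimensions are at least three. It follows that
$\pi_{1}\hat V=\pi_{1}M$ and that $H_{\ast}(\hat V,\hat V_{+};\mathbf{Z}[\pi_{1}M])$ is a
free module with basis $\hat A_{0}$, $\hat B_{0}$. By Whitehead's theorem, the map
\begin{equation}\label{wedge}
M\vee S^{p}\vee S^{n-q}\longrightarrow\hat V
\end{equation}
given by a slice $M\times\{t\}\subset N$ and by spheres freely homotopic to $\hat A_{0}$
and $\hat B_{0}$ is a homotopy equivalence, whatever the connecting paths.

\subsubsection*{Construction of disjoint disks.}
Suppose that $P$ and $Q$ can be separated for $\hat f$. By Lemma \ref{metric},
$\hat A_{0}$ and $\hat B_{0}$ are isotopic in $\hat V$ to disjoint spheres $A'$ and $B'$.
Their normal bundles are trivial, because those of $\hat A_{0}$ and $\hat B_{0}$ extend
over the unstable and stable disks. Choose $a>1$ with $A'\cup B'\subset\{t<a-1\}$ and let
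$X=\hat V\cap\{t<a\}$. Join $A'$ and $B'$ to $M\times\{a-1\}$ by disjoint arcs. Let
$U\subset X$ be an open regular neighborhood of the union of $M\times[a-1,a)$, the two
spheres and the two arcs. By (\ref{wedge}), $U\subset X$ is a homotopy equivalence.

The set $U$ is the interior of the boundary connected sum of a collar on $M$ with
$S^{p}\times D^{n+1-p}$ and $S^{n-q}\times D^{q+1}$. Both products embed in a ball of
dimension $n+1$. So there is an embedding $\alpha:U\to M\times(-\infty,a)$ that is the
identity on $M\times[a-1,a)$.

Let $K\subset X$ be the union of the lower hemispheres of $\hat A_{1}$ and $\hat B_{1}$
with $L(P,Q)\times[0,a)$, smoothed near $t=0$. It consists of two disjoint, properly
embedded open disks of codimensions $n+1-p\geq 3$ and $q+1\geq 3$, and $K-U$ is compact.
As $n+1\geq 6$, (E) provides an embedding $\beta:U\to X$ whose image contains $K$ and
which is the identity for $t$ close to $a$. The closure of $\alpha(\beta^{-1}(K))$ is a
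pair of disjoint neat disks in $M\times(-\infty,a]$ with boundary $L(P,Q)\times\{a\}$.
By (C) the link is trivial.
\end{proof}

\begin{rem}
a. When $M$ is compact, all the flow lines of $f$ from $P$ to $Q$ lie in the cobordism
$f^{-1}[-2-\epsilon,2+\epsilon]$, and (iii) applies to the component that contains them.

b. For links in a sphere, the second half of (i) is contained in Haefliger's
classification \cite{Haefliger1,Haefliger2}, with the same bound. The last step of the
proof adapts the trace embedding lemma of knot concordance (see for instance \cite{HP}).
\end{rem}

\section{Applications and Examples.}

\subsection{The number of squares needed to remove the flow lines.}
The Hopf invariant of $f_{r,s}$ is $\Sigma^{s}\HH(P,Q)$, so by Proposition \ref{cornea}
this class obstructs the separation of $P$ and $Q$ for $f_{r,s}$. The exact obstruction
has one suspension less. A single suspension of the complement plays a related role
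in the intersection theory of Klein and Williams \cite{KW}.

\begin{cor}\label{count}
Assume that $q\geq 2$ and that the critical points above $P$ have index at least $p$.
Let $s\geq 1$ and $r\geq\max(1,2p-q+2-n)$. Then $P$ and $Q$ can be separated for
$f_{r,s}$ if and only if $\Sigma^{s-1}\HH(P,Q)=0$.
\end{cor}

\begin{proof}
Replacing $f$ by $f_{0,s-1}$ preserves the hypotheses, so we may take $s=1$. If
$\HH(P,Q)=0$, apply Theorem \ref{real} to $f_{r-1,0}$ and the empty pair.

For the converse put $Y=\PP/E(M')$ and $Y_{0}=E(M'')/E(M')$. The disk
$D=W^{u}(P)\cap\{f\geq 0\}$, lifted by its rays, defines a class
$[D]\in\pi_{p}(Y,Y_{0})$ whose boundary is $\HH(P,Q)$. The space $Y_{0}$ is simply
connected. By the hypothesis on the indexes, $Y$ is obtained from it, up to homotopy,
by attaching cells of dimension at least $p$. By the Hurewicz theorem,
$\pi_{p}(Y,Y_{0})\to\pi_{p}(Y/Y_{0})$ is bijective. It is therefore enough to lift the
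image of $[D]$ in $\pi_{p}(Y/Y_{0})$ to $\pi_{p}(Y)$.

Let $\hat E_{a}$ be the space of paths in $M\times\R^{r+1}$ that go from $P$ to
$\{f_{r,1}\leq a\}$. Define $\chi_{a}:\hat E_{a}\to\PP/E(\{f\leq a\})$ by projecting a
path to $M$ if $y\geq 0$ at its end point, and by sending it to the base point if
$y\leq 0$ there. This is continuous because $y=0$ and $f_{r,1}\leq a$ imply $f\leq a$.
The maps $\chi_{a}$ are compatible as $a$ varies.

For the product metric, the hemisphere $y\geq 0$ of the unstable sphere of $f_{r,1}$
projects homeomorphically onto $D$. Thus $\chi_{0}$ takes the lifted unstable sphere
$S^{p}\to\hat E_{0}$ to the image of $[D]$. The homotopy class of this lifted sphere
does not depend on the admissible metric. For a metric without flow lines from $P$ to
$Q$, the flow deforms it into $\hat E_{-2-\epsilon}$. Applying $\chi_{-2-\epsilon}$ gives
the required element of $\pi_{p}(Y)$.
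\end{proof}

\subsubsection*{The stabilization is necessary.}
Take $n$ large and let $f$ have three critical points, of indexes $0$, $5$ and $10$,
with the last handle attached along $\alpha=[\iota_{5},\iota_{5}]\in\pi_{9}(S^{5})$. This
class is a non-zero suspension and $\Sigma\alpha=0$ \cite{Toda}. Because $\alpha$ is a
suspension, its composition with the pinch map of $S^{5}$ is the sum of two copies of
$\alpha$, and the second copy dies in $M$. Hence $\HH(P,Q)$ is the image of $\alpha$ under
the split inclusion $S^{5}\subset S^{5}\wedge\Omega^{+}$. So $\HH(P,Q)\neq 0$ and
$\Sigma\HH(P,Q)=0$.

The function $f_{1,1}$ now satisfies the hypotheses of Theorem \ref{real} and its Hopf
invariant is zero. By the corollary, however, its connecting manifold is never empty.
It becomes empty for a suitable metric after one more negative square is added.

\subsection{Flow lines that no Hopf invariant detects.}

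\begin{prop}\label{example}
Let $k\in\{3,7\}$ and let $q,c\leq k$ satisfy $q+c\geq k+3$. Put $p=q+k$ and $n=p+c$.
There is a compact cobordism in $S^{n}$ with a Morse function $f$ having exactly two
critical points $P$, $Q$, of indexes $p$, $q$, such that the Hopf invariants of $f$ and
$-f$ vanish and $L(P,Q)$ is not trivial. The points $P$ and $Q$ can be separated
neither for $f$ nor for $\hat f$.
\end{prop}

For $c=k$ we have $n=2p-q$. Thus Theorem \ref{real} fails one dimension below its
bound, already for $(n,p,q)=(9,6,3)$.

\begin{proof}
If $Z(P,Q)$ is empty, then $D_{A}$ and $D_{B}$ are disjoint. Together with Theorem
\ref{link} (iii), this deduces the last assertion from the others.

\subsubsection*{A local model.}
Let $O=S^{k}\times\{(v,w)\in\R^{q}\times\R^{c}:|v|^{2}+|w|^{2}\leq 6\}$ and
$$f_{0}(\theta,v,w)=2\theta_{0}-|v|^{2}+|w|^{2},$$
where $\theta_{0}$ is the height on $S^{k}$. There are two critical points, of indexes
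$p$ and $q$, and
$$D_{A}=\{w=0,\ |v|^{2}\leq 1+2\theta_{0}\},\qquad
D_{B}=\{v=0,\ |w|^{2}\leq 1-2\theta_{0}\}.$$
The connecting manifold is a standard, trivially framed $S^{k-1}$ in both the unstable
and the stable sphere. The closure of its flow lines is $S^{k}\times 0$.

Write $v=(v_{1},v')$, $w=(w_{1},w')$ and let $e:S^{k}\times\R^{2}\to\R^{k+2}$ be the
standard tube around the unknot. For $\xi:S^{k}\to\mathbf{SO}(q+c-2)$, embed $O$ in
$\R^{k+2}\times\R^{q+c-2}\subset S^{n}$ by
$$(\theta,v,w)\longmapsto(e(\theta,v_{1},w_{1}),\ \xi(\theta)(v',w')).$$
Let $L_{\xi}\subset S^{n}$ be the image of $A\sqcup B$.

\subsubsection*{The cobordism.}
The sphere $S$ given by $v'=w'=0$, $v_{1}=\sqrt{3+\theta_{0}}$,
$w_{1}=\sqrt{3-\theta_{0}}$ lies in $\partial O\cap f_{0}^{-1}(0)$. It is a parallel of the
unknot, so it bounds a disk $\Gamma\subset\R^{k+2}-\Int O$. The hypersurface
$f_{0}^{-1}(0)\cap\R^{k+2}$ is transverse to $\partial O$, and we choose $\Gamma$ to prolong
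it smoothly across $S$. As $\Gamma$ is two-sided in $\R^{k+2}$, $f_{0}$ extends to a
function on $S^{n}$ that vanishes on $\Gamma$ and has no critical points there. After a
perturbation away from $O\cup\Gamma$, zero is a regular value. Let $V$ be the component of
the zero level that contains the connected set $f_{0}^{-1}(0)\cup\Gamma$.

The disks $D=D_{A}\cap\{f_{0}\geq 0\}$ and $D'=D_{B}\cap\{f_{0}\leq 0\}$ are attached to
opposite sides of $V$. A regular neighborhood $W$ of $V\cup D\cup D'$ is a product
$V\times[-1,1]$ with one handle on each side. It therefore carries a Morse function $f$
with two critical points and zero level $V$, and a metric for which $D$ and $D'$ are the
unstable and stable disks \cite[\S 3]{Milnor}. Its link is obtained by pushing
$\partial D$ and $\partial D'$ through $V$, so it is isotopic to $L_{\xi}$ in $S^{n}$.

Push the two hemispheres of $S^{k}\times 0$ to $\partial D$ and $\partial D'$ in the
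directions of increasing $v_{1}$ and $w_{1}$. Then interpolate $(v_{1}^{2},w_{1}^{2})$
linearly, inside $V$, until $S$ is reached. Since $S=\partial\Gamma$, this shows that
$S^{k}\times 0$ is null-homotopic in $W$. So $l(P,Q)$ is null-homotopic and, by
Proposition \ref{cornea}, the Hopf invariants of $f$ and $-f$ vanish. This holds for
every $\xi$. It remains to find a $\xi$ for which $L_{\xi}$ is not trivial in $S^{n}$.

\subsubsection*{A secondary invariant.}
Suppose given maps $\phi_{A}:S^{n}-A\to S^{c}$ and $\phi_{B}:S^{n}-B\to S^{q}$ that equal
the base point near $B$ and near $A$ respectively. Then $\phi_{A}\wedge\phi_{B}$ extends by
the base point to a map $S^{n}\to S^{c+q}$. Let $\sigma\in\pi_{k}^{S}$ be its stable class.
Let $I\subset\pi_{k}^{S}$ be the subgroup generated by the images of $\pi_{k+q}(S^{q})$ and
$\pi_{k+c}(S^{c})$. We claim that $\sigma\in I$ if the link is trivial.

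In that case $A$ and $B$ lie inside complementary balls $C_{1}$ and $C_{2}$. Each of
$\phi_{A}$, $\phi_{B}$ is defined on one of these balls, so it is null-homotopic on their
common boundary. After a homotopy supported in a collar, both equal the base point on
this boundary, and $\sigma$ is a sum of two terms. The first is represented by a composition
$$C_{1}/\partial C_{1}\longrightarrow S^{c}\wedge(C_{1}/\nu)
\stackrel{id\wedge\phi_{B}}{\longrightarrow}S^{c}\wedge S^{q},$$
where $\nu$ is a thin tube around $A$. As $C_{1}/\nu\simeq S^{p}$, this term is a multiple
of the suspension of an element of $\pi_{p}(S^{q})$. The second term is symmetric, and the
claim follows.

\subsubsection*{Evaluation of the invariant.}
We construct $\phi_{A}$ and $\phi_{B}$ on $O$, equal to the base point near $\partial O$ and
independent of $\xi$. Start with the Thom-Pontryagin map $O-B\to S^{q}$ of $D_{B}$. Its
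restriction to $A$ cuts out the sphere $A\cap\{v=0\}$, which bounds the framed
hemisphere $A\cap\{v'=0,\ v_{1}\geq 0\}$. Insert the corresponding null-homotopy radially in
a thin tube around $A$. The result is $\phi_{B}$, and $\phi_{A}$ is defined symmetrically.

Consider the fibre $\theta_{0}=1$ of $O$. It is transverse to $A$, and we take the tube
compatible with it. It does not meet $D_{B}$. In this fibre, $\phi_{A}$ cuts out the disk
$\{w=0,|v|^{2}<3\}$, and $\phi_{B}$ cuts out the meridian of $A$ at the single point where
the hemisphere meets the fibre. These cross once. Hence
$$\phi_{A}\wedge\phi_{B}:O/\partial O=S^{q+c}\wedge(S^{k})^{+}\longrightarrow S^{q+c}$$
has degree $\pm 1$ on the bottom sphere.

The class $\sigma_{\xi}$ of $L_{\xi}$ is the composition of this map with the collapse
$S^{n}\to O/\partial O$. Stably, the collapse is the element of $\Omega_{k}^{fr}(S^{k})$
given by the identity of $S^{k}$ with the framing twisted by $\xi$. It differs from the
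element for the constant map $\xi=1$ by the class $\pm J(\xi)$ on the bottom sphere, $J$
being the J-homomorphism. Thus
$$\sigma_{\xi}-\sigma_{1}=\pm J(\xi).$$
Since $q+c-2\geq k+1$, we may take for $\xi$ the multiplication by unit quaternions or
octonions. Then $J(\xi)$ has Hopf invariant one: $Sq^{k+1}$ is non-zero in its mapping
cone. This operation vanishes on classes of degree at most $k$, and $q,c\leq k$. So the
mod $2$ Hopf invariant, which is a homomorphism on $\pi_{k}^{S}$, vanishes on $I$.
Therefore $\sigma_{\xi}$ and $\sigma_{1}$ are not both in $I$, and one of the links
$L_{\xi}$, $L_{1}$ is not trivial. The corresponding cobordism is the required example.
\end{proof}

\begin{rem}
The links $L_{\xi}$ are higher dimensional relatives of the Whitehead link. Non-trivial
links with vanishing linking classes, tied to the Hopf invariant one dimensions, go back
to Haefliger \cite{Haefliger1,Haefliger2}, and $\sigma$ is a version of the Sato-Levine
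invariant \cite{Sato}. The point of the proposition is that such links occur as
$L(P,Q)$, with linking classes that vanish in the cobordism itself. We do not give here a
homotopical classification of $L(P,Q)$ for $n\leq 2p-q$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BaCoS} J.-F. Barraud, O. Cornea, \textit{Homotopical dynamics in symplectic
topology}, in Morse theoretic methods in nonlinear analysis and in symplectic topology,
Springer, 2006; arXiv:math/0506355.

\bibitem{BaCo} J.-F. Barraud, O. Cornea, \textit{Lagrangian intersections and the Serre
spectral sequence}, Ann. of Math. \textbf{166} (2007), 657--722.

\bibitem{Bonciocat} C. M. Bonciocat, \textit{Revisiting the Cohen-Jones-Segal
construction in Morse-Bott theory}, arXiv:2409.11278.

\bibitem{CJS} R. L. Cohen, J. D. S. Jones, G. B. Segal, \textit{Floer's infinite
dimensional Morse theory and homotopy theory}, in The Floer memorial volume,
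Birkh\"auser, 1995, 297--325.

\bibitem{CorneaII} O. Cornea, \textit{Homotopical dynamics II: Hopf invariants,
smoothings and the Morse complex}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002),
549--573; arXiv:math/9812103.

\bibitem{CorneaIV} O. Cornea, \textit{Homotopical dynamics IV: Hopf invariants and
Hamiltonian flows}, Comm. Pure Appl. Math. \textbf{55} (2002), 1033--1088;
arXiv:math/0111247.

\bibitem{CS} S. Courte, V. Shende, \textit{A topological classification of generating
functions}, arXiv:2606.00687.

\bibitem{Franks} J. Franks, \textit{Morse-Smale flows and homotopy theory}, Topology
\textbf{18} (1979), 199--215.

\bibitem{GK} T. G. Goodwillie, J. R. Klein, \textit{Multiple disjunction for spaces of
smooth embeddings}, J. Topol. \textbf{8} (2015), 651--674; arXiv:1407.6787.

\bibitem{Haefliger1} A. Haefliger, \textit{Differentiable links}, Topology \textbf{1}
(1962), 241--244.

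\bibitem{Haefliger2} A. Haefliger, \textit{Enlacements de sph\`eres en codimension
sup\'erieure \`a 2}, Comment. Math. Helv. \textbf{41} (1966/67), 51--72.

\bibitem{HQ} A. Hatcher, F. Quinn, \textit{Bordism invariants of intersections of
submanifolds}, Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

\bibitem{HP} K. Hayden, L. Piccirillo, \textit{The trace embedding lemma and
spinelessness}, arXiv:1912.13021.

\bibitem{Hudson} J. F. P. Hudson, \textit{Concordance, isotopy, and diffeotopy}, Ann. of
Math. \textbf{91} (1970), 425--448.

\bibitem{KS} R. C. Kirby, L. C. Siebenmann, \textit{Foundational essays on topological
manifolds, smoothings, and triangulations}, Ann. of Math. Studies \textbf{88}, Princeton,
1977.

\bibitem{KW} J. R. Klein, E. B. Williams, \textit{Homotopical intersection theory, I},
Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{Milnor} J. Milnor, \textit{Lectures on the h-cobordism theorem}, Princeton, 1965.

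\bibitem{Rushing} T. B. Rushing, \textit{Topological embeddings}, Academic Press, 1973.

\bibitem{Sato} N. Sato, \textit{Cobordisms of semi-boundary links}, Topology Appl.
\textbf{18} (1984), 225--234.

\bibitem{Stallings} J. Stallings, \textit{The piecewise-linear structure of Euclidean
space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{Toda} H. Toda, \textit{Composition methods in homotopy groups of spheres}, Ann.
of Math. Studies \textbf{49}, Princeton, 1962.

\end{thebibliography}

\end{document}
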